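\documentclass[11pt]{amsproc}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Galois groups of truncations of the Catalan generating function and its shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_k$ be the Catalan numbers.
We prove Zhi-Wei Sun's conjecture that
\[
C_0+C_1x+\cdots+C_nx^n
\]
has Galois group $S_n$ over $\bbQ$ for all $n\geq1$.
In all large degrees, we obtain the same conclusion for each shift of the Catalan series and, more generally, for each positive shift of $(1+x)^{u/q}$, where $u/q$ is in lowest terms, $q\geq2$ and $u\leq1$.
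\end{abstract}
\maketitle

\section{Introduction}
The \emph{Catalan numbers} $C_k\coloneqq\frac{1}{k+1}\binom{2k}{k}$ are the coefficients of
\[
\frac{1-\sqrt{1-4x}}{2x}=1+x+2x^2+5x^3+14x^4+42x^5+\cdots.
\]
Our first result determines the Galois groups of all the truncations
\[
P_n(x)\coloneqq\sum_{k=0}^nC_kx^k.
\]
\begin{theorem}\label{thm:main}
The Galois group of $P_n(x)$ over $\bbQ$ is the symmetric group $S_n$ for all $n\geq1$.
\end{theorem}
This settles a conjecture of Zhi-Wei Sun, recorded in OEIS \href{https://oeis.org/A224416}{A224416}.
Two partial results were known, and we use both.
The first is the transitivity of the group.
\begin{theorem}[Seki \cite{Seki}]\label{thm:Seki}
All the polynomials $P_n(x)$ with $n\geq1$ are irreducible over $\bbQ$.
\end{theorem}
The second is a Magma computation of Katz and Rivin \cite[\S4]{KatzRivin}, which confirms Theorem~\ref{thm:main} for $n\leq2000$.
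We need it only for $n<320$, the range in which Seki's proof also relies on computation.

The model for such results is Schur's theorem \cite{Schur}, reproved with Newton polygons by Coleman \cite{Coleman}: the degree $n$ truncation of $\exp(x)$ has group $A_n$ if $4\mid n$, and $S_n$ otherwise.
Katz and Rivin \cite[\S\S1, 4]{KatzRivin} ask how often the group is $S_n$ for other series $\sum a_kx^k$ and for their \emph{shifts} $\sum a_{s+k}x^k$.
For each positive shift of $\exp(x)$, Weinbaum \cite{Weinbaum} proved that this happens for a set of degrees of density one.
Up to scaling, the Catalan series is the first shift of $(1+x)^{1/2}$.
Our second result treats all positive shifts of a family of binomial series, with finitely many exceptional degrees for each.
\begin{theorem}\label{thm:shifts}
Let $a\in\bbQ\setminus\bbZ$ be negative or the reciprocal of an integer, and let $s\geq1$.
For all sufficiently large $n$, the polynomial
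\[
\sum_{k=0}^n\binom{a}{s+k}x^k
\]
is irreducible over $\bbQ$ with Galois group $S_n$.
In particular, for each $r\geq0$, the same holds for $C_r+C_{r+1}x+\cdots+C_{r+n}x^n$ when $n$ is sufficiently large.
\end{theorem}
The proof of Theorem~\ref{thm:shifts} uses neither Theorem~\ref{thm:Seki} nor any computation.
We do not make the threshold for $n$ explicit, and we do not treat positive exponents with numerator at least $2$.

In both proofs, inertia groups supply cycles, and the distribution of primes in residue classes excludes systems of three or more blocks.
These techniques are not new: the first is used in \cite{Weinbaum}, and both are used by Nguyen-Dang \cite{NguyenDang} for Jacobi polynomials.
The main task is to exclude a factorization over $\bbQ$ or over a quadratic field.
Here we start from an idea of Seki \cite{Seki}, who observed that Frobenius acts on the roots by one fixed map modulo many primes, and lifted the resulting congruences to characteristic zero.
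For Theorem~\ref{thm:main}, we extend his argument on sums of roots to quadratic fields.
For a general shift the map has higher degree, and that argument no longer applies.
We then compare two families of primes, on which Frobenius acts differently.

\section{Tools of the trade}
Throughout, $a=u/q$ is in lowest terms, $q\geq2$, $u\leq1$ and $s\geq1$.
Write
\[
(1-q^2x)^a=\sum_{k=0}^\infty c_kx^k,\qquad c_k=\frac{q^k}{k!}\prod_{i=0}^{k-1}(qi-u),
\]
so that $(k+1)c_{k+1}=q(qk-u)c_k$.
Set
\[
N\coloneqq n+s,\qquad M\coloneqq qN+|u|,\qquad f(x)\coloneqq\sum_{k=0}^nc_{s+k}x^k,\qquad T(x)\coloneqq\sum_{k=0}^{s-1}c_kx^k.
\]
Up to scaling, $f$ is the polynomial of Theorem~\ref{thm:shifts}.
For $a=1/2$ we have $c_{k+1}=-2C_k$.
In particular, $f=-2P_n$ in the \emph{Catalan case} $a=1/2$, $s=1$.

Let $Z$ be the set of roots of $f$, counted with multiplicity.
Let $L$ be the splitting field and $G\coloneqq\Gal(L/\bbQ)$.
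For a place $v$ of $L$, the absolute value $|\cdot|_v$ extends the usual real or $p$-adic one.

Let $p\nmid q$, and let $y_1,\dots,y_k$ be consecutive terms of an integer progression of difference $q$, with $0<|y_i|\leq y$.
The number of $y_i$ divisible by $p^j$ is $\lfloor k/p^j\rfloor$ or $\lfloor k/p^j\rfloor+1$, and it is $0$ if $p^j>y$.
Hence
\begin{equation}\label{eq:count}
1\leq\frac{|k!|_p}{|y_1\cdots y_k|_p}\leq y.
\end{equation}
It follows that $c_k\in q\bbZ$ for $k\geq1$ and, by Gauss's lemma, that
\begin{equation}\label{eq:Gauss}
\prod_{\xi\in Z}\max(1,|\xi|_v)\leq|c_N|_p^{-1}\leq M\qquad(v\mid p,\ p\nmid q).
\end{equation}

\subsection{Location of the roots of $f(x)$}
If $u=1$, the coefficients of $f$ have the same sign and $c_{k+1}/c_k<q^2$.
The Enestr\"om--Kakeya theorem then gives
\begin{equation}\label{eq:EK}
|1/\xi|_v<q^2\qquad(u=1,\ \xi\in Z,\ v\mid\infty).
\end{equation}

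The next lemma is needed only for Theorem~\ref{thm:shifts}.
Let $Q$ be the largest prime power dividing $N_0\coloneqq q(N-1)-u$.
Since $N_0\leq\lcm(1,\dots,Q)\leq4^Q$, we have $Q\to\infty$ as $n\to\infty$.
Fix a place $v_0$ above the prime $\ell$ dividing $Q$, and note that $\ell\nmid q$.
\begin{lemma}\label{lem:location}
Let $n$ be sufficiently large.
\begin{enumerate}
\item Every $\xi\in Z$ satisfies $|q\xi|_v\leq2/3$ for $v\mid\infty$, and $|q\xi|_v\leq1$ for $v\mid q$.
\item One root $\xi_0$ satisfies $|\xi_0|_{v_0}\geq Q/|q+u|$, and all the others satisfy $|\xi|_{v_0}\leq8$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
\prod_{\xi\in Z}(1-\xi t)=\sum_{m=0}^nb_mt^m,\qquad b_m=\frac{c_{N-m}}{c_N}=\prod_{i=0}^{m-1}\frac{N-i}{q(N_0-qi)}.
\]
Since $c_k/c_{k+1}\to q^{-2}$, these polynomials converge to $(1-t/q^2)^{-1}$ locally uniformly in $|t|<q^2$.
The limit has no zeros, so $|q\xi|_v\leq1/q+o(1)$ for $v\mid\infty$.
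For $v\mid q$, all the $q^mb_m$ are $v$-integral.
This proves (1).

As $\gcd(N,N_0)$ divides $q+u\neq0$, we have $|b_1|_\ell\geq Q/|q+u|$ once $Q>|q+u|$.
Moreover,
\[
|b_{m+1}/b_1|_\ell\leq\prod_{i=1}^m|N_0-qi|_\ell^{-1}.
\]
If $m<Q$, the product equals $|m!|_\ell^{-1}\leq2^m$.
If $m\geq Q$, it is at most $2^mN_0\leq8^m$ by \eqref{eq:count}.
Since $|b_1|_\ell>8$ for large $n$, the Newton polygon at $\ell$ gives (2).
\end{proof}

\subsection{Inertia and Frobenius}
Call a prime $p$ \emph{good} if
\[
p>\sqrt M,\qquad p\mid c_N,\qquad p\nmid2qsc_sc_{s+1}.
\]
For such a prime, let $\overline f\in\bbF_p[x]$ be the reduction of $f$, and set $m_p\coloneqq n-\deg\overline f$.
Then $1\leq m_p<n$, and the recurrence for $c_k$ at $k=N-m_p$ gives
\begin{equation}\label{eq:mp}
p\mid q(N-m_p)-u.
\end{equation}
\begin{lemma}\label{lem:inertia}
Let $p$ be good and let $v\mid p$.
\begin{enumerate}
\item The polynomials $f$ and $\overline f$ are separable, and $\overline f(q^{-2})\neq0$.
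\item Exactly $m_p$ roots of $f$, which we call \emph{$v$-large}, satisfy $|\xi|_v=p^{1/m_p}$. The others are $v$-units.
\item The inertia group at $v$ is transitive on the $v$-large roots and fixes the others. If $p>n$, it is generated by an $m_p$-cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
The recurrence for $c_k$ gives
\[
x(1-q^2x)f'(x)+\bigl(s-q(qs-u)x\bigr)f(x)=sc_s-q(qN-u)c_Nx^{n+1}.
\]
Modulo $p$, the right-hand side is a nonzero constant.
This proves the assertions on $\overline f$.
By \eqref{eq:Gauss}, $p^2\nmid c_N$.
The Newton polygon of $f$ therefore consists of a horizontal edge and an edge of length $m_p$ and slope $1/m_p$, which proves (2).

The unit roots have distinct reductions, so inertia fixes them.
The reciprocals of the $v$-large roots are the roots of an Eisenstein polynomial over $\bbQ_p$, so they are distinct and inertia is transitive on them.
If $p>n$, then $p\nmid\#G$, so the inertia group is tame and hence cyclic.
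\end{proof}

Define
\[
\rho(x)\coloneqq\frac{1-T(x)^q(1-q^2x)^{-u}}{q^2},\qquad
\psi(x)\coloneqq\frac{1-(1-q^2x)(1+qx)^q}{q^2},
\]
and put $\psi_0(x)\coloneqq x$ and $\psi_1\coloneqq\psi$.
The polynomial $\psi$ lies in $x^2\bbZ[x]$ and has leading term $q^qx^{q+1}$.
For $i\in\{0,1\}$, we say that a prime $p$ has \emph{type} $i$ if $p=qj-u$ for a positive integer $j$ with
\[
ip+j<N<(i+1)p.
\]
For type $0$ in the Catalan case, the following lemma is in \cite[\S4.1]{Seki}; see also \cite{MattareiTauraso}.
\begin{lemma}\label{lem:Frobenius}
Let $p=qj-u$ have type $i$. Then
\begin{equation}\label{eq:truncation}
T(x)+x^sf(x)\equiv(1-q^2x)^j(1+qx^p)^i\pmod p,
\end{equation}
so $p\mid c_N$.
If $p$ is good, then $m_p=N-ip-j$, and every root $\gamma$ of $\overline f$ satisfies $\rho(\gamma)=\psi_i(\gamma^p)$.
\end{lemma}
\begin{proof}
Since $(1-q^2x)^{-1/q}=1+qx+\cdots$ has integer coefficients,
\[
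(1-q^2x)^a=(1-q^2x)^j\bigl((1-q^2x)^{-1/q}\bigr)^p\equiv(1-q^2x)^j\bigl(1+qx^p+O(x^{2p})\bigr)\pmod p.
\]
Truncating in degree $N$ gives \eqref{eq:truncation}.
Substituting $\gamma$ and taking $q$th powers, we get
\[
T(\gamma)^q=(1-q^2\gamma)^{p+u}(1+q\gamma^p)^{iq}=(1-q^2\gamma)^u\bigl(1-q^2\psi_i(\gamma^p)\bigr).
\]
Here $1-q^2\gamma\neq0$ by Lemma~\ref{lem:inertia}, so $\rho(\gamma)=\psi_i(\gamma^p)$.
\end{proof}

\subsection{Primes in two residue classes}
\begin{lemma}\label{lem:primes}
Let $x\geq320$ and $d\geq2$.
The primes in $(x,4x/3]$ occupy at least two residue classes modulo $2d$.
\end{lemma}
\begin{proof}
If $x<2000$, the interval contains twin primes $p$, $p+2$ with
\[
p\in\{419,\ 521,\ 617,\ 809,\ 1019,\ 1229,\ 1607,\ 2027\}.
\]
Assume $x\geq2000$.
Let $\vartheta(y;k,l)$ be the sum of $\log p$ over the primes $p\leq y$ with $p\equiv l\pmod k$.
For $k\in\{1,3,4\}$ and $\gcd(k,l)=1$, Ramar\'e and Rumely \cite[Theorems 1 and 2]{RamareRumely} bound $|\vartheta(y;k,l)-y/\varphi(k)|$ by $2.072\sqrt y$ for $y\leq10^{10}$, and by $0.005y$ for $y\geq10^{10}$.
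Both bounds are less than $0.047y$ for $y\geq2000$, so
\begin{equation}\label{eq:theta}
\vartheta(4x/3;k,l)-\vartheta(x;k,l)>\frac{x}{3\varphi(k)}-0.11x>0.
\end{equation}
This proves the lemma if $2\mid d$ or $3\mid d$.

Otherwise, let $b\geq5$ be a prime factor of $d$, and suppose that all primes in the interval lie in one class modulo $2b$.
This class has $r\leq x/30+1\leq x/29$ members in the interval.
Their product is divisible by the part of $r!$ prime to $2b$.
That part has no prime factor exceeding $x$, and it is at least $r!/(2b^{1/(b-1)})^r\geq(r/(3e))^r$.
Thus the product of the primes in the interval is at most
\[
(4ex/r)^r\leq(116e)^{x/29}<e^{0.2x},
\]
which contradicts \eqref{eq:theta} for $k=1$.
\end{proof}

\section{Reduction to two parts and proof of Theorem~\ref{thm:main}}
From now on, either we are in the Catalan case with $n\geq320$, or $n$ is sufficiently large in terms of $a$ and $s$.
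If a prime $p>N$ divides $qj-u$ with $0\leq j<N$, the formula for $c_k$ shows that $p$ is good and $m_p=N-j$.
By Lemma~\ref{lem:inertia}, $G$ then contains a cycle of length $N-j$.
Such primes exist, so $f$ is separable.

A \emph{splitting} is a partition $\{X,Y\}$ of $Z$ into two nonempty parts that is preserved by $G$.
Elements of $G$ are allowed to interchange $X$ and $Y$.
\begin{proposition}\label{prop:group}
If there is no splitting, then $G=S_n$.
\end{proposition}
\begin{proof}
The group $G$ is transitive and has no system of two blocks.
Suppose that it has blocks of size $d$, where $2\leq d\leq n/3$, and consider a cycle in $G$ of length $m\geq d$.
If the cycle preserves every block, its support lies in one block and $m=d$.
Otherwise its support is a union of blocks.
In both cases $d\mid m$.

By Marggraf's theorem \cite[Theorem 13.5]{Wielandt}, a primitive group of degree $n$ containing a cycle of length $m$ with $1<m<n/2$ contains $A_n$.
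It therefore suffices to find in $G$:
\begin{enumerate}
\item[(i)] for each $d$ with $2\leq d\leq n/3$, two cycles of length at least $d$ whose lengths differ modulo $d$;
\item[(ii)] a cycle of length $m$ with $1<m<n/2$.
\end{enumerate}
Indeed, (i) gives primitivity, and its case $d=2$ gives an odd permutation.

In the Catalan case, each prime $p\in(N,4N/3]$ gives a cycle of length $m_p=(2n+1-p)/2$.
We have $n/3-1/6\leq m_p<n/2$, and hence $m_p\geq n/3$ because $m_p$ is an integer.
So (i) and (ii) follow from Lemma~\ref{lem:primes}.

Now let $n$ be large.
There are $\gg N/\log N$ primes $p=qj-u$ in $(N,1.3N)$, and they give cycles of length $N-j>n/3$.
If these lengths are all congruent modulo $d$, the primes lie in one class modulo $qd$, and so $d=O(\log N)$.
The Siegel--Walfisz theorem then forces $\varphi(qd)=\varphi(q)$, which means that $d=2$ and $q$ is odd.
For odd $q$, a prime $p\in(N,1.3N)$ with $2p=qj-u$ gives a cycle of length $N-j>2$ of the other parity.
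This proves (i).
For (ii), take a prime $p=qj-u$ with $0.6N<j<0.7N$.
\end{proof}

Suppose from now on that $\{X,Y\}$ is a splitting.
Let $E$ be the fixed field of the stabilizer of $X$ in $G$.
Then $[E:\bbQ]\leq2$, and $E$ contains all symmetric functions of either part.
\begin{lemma}\label{lem:parts}
Let $p$ be good and let $v\mid p$.
The completion of $E$ at $v$ is $\bbQ_p$.
One part contains all the $v$-large roots, and the reductions of the roots in the other part are permuted by $\gamma\mapsto\gamma^p$.
\end{lemma}
\begin{proof}
The inertia group fixes a root, so it preserves each part.
The $v$-large roots form one of its orbits, so they lie in one part.
The decomposition group preserves the set of $v$-large roots, and therefore it also preserves each part.
\end{proof}

The next lemma extends the argument on sums of roots in \cite[\S4.2]{Seki}.
\begin{lemma}\label{lem:trace}
Assume that $u=s=1$ and that the product of the good primes of type $0$ exceeds $9q^4n^2/4$.
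Then $E=\bbQ$, and one and the same part contains the $v$-large roots for all $v$ above these primes.
\end{lemma}
\begin{proof}
The constant term $c_1=-q$ divides every coefficient of $f$.
Hence, for $H\in\{X,Y\}$,
\[
\tau_H\coloneqq\sum_{\xi\in H}\left(q^2-\frac2\xi\right)
\]
is an algebraic integer, and $\tau_X\tau_Y\in\bbZ$.
By \eqref{eq:EK}, $|\tau_X\tau_Y|\leq9q^4n^2/4$.

Let $p$ be good of type $0$, let $v\mid p$, and let $H$ be the part without $v$-large roots.
Here $\rho(x)=-x/(1-q^2x)$, so Lemma~\ref{lem:Frobenius} gives
\[
q^2-2/\gamma^p=-(q^2-2/\gamma)
\]
for each root $\gamma$ of $\overline f$.
Summing over $H$ and using Lemma~\ref{lem:parts}, we obtain $|\tau_H|_v<1$.
Thus all these primes divide $\tau_X\tau_Y$, which must be $0$.

Say $\tau_X=0$.
Then
\[
\tau_Y=\tau_X+\tau_Y=nq^2+2c_2/c_1=q(qN-1)\neq0.
\]
So no element of $G$ interchanges the parts, and $E=\bbQ$.
Finally, $qN-1=p+qm_p$ with $0<m_p<p$.
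Hence $p\nmid\tau_Y$, and the $v$-large roots lie in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[\S4]{KatzRivin}, we may assume $n\geq320$.
All primes in $(n+1,2n]$ are good of type $0$.
Lemma~\ref{lem:primes}, with $x=N$ and $x=4N/3$, provides four of them, and their product exceeds $n^4>36n^2$.
By Lemma~\ref{lem:trace}, a splitting would give a factorization of $P_n$ over $\bbQ$, contrary to Theorem~\ref{thm:Seki}.
Proposition~\ref{prop:group} now gives $G=S_n$.
\end{proof}

\section{Reduction of Theorem~\ref{thm:shifts} to a functional equation}
We fix $a$ and $s$, let $n$ be large, and derive a contradiction from the splitting $\{X,Y\}$.
All asymptotic notation refers to $n\to\infty$, and constants depend only on $a$ and $s$.
Set $K\coloneqq\lfloor n/\sqrt{\log Q}\rfloor$, so that
\begin{equation}\label{eq:K}
\frac{n}{\sqrt{\log n}}\ll K=o(n),\qquad\frac{K\log Q}{n}\to\infty.
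\end{equation}
For power series in $t$, we write $F_k$ for the coefficient of $t^k$ in $F$, and $F\doteq B$ if $F_k=B_k$ for all $k\leq K$.
For a rational function $R$ and a subset $H\subseteq Z$, put
\[
[R]_H\coloneqq\prod_{\xi\in H}\bigl(1-R(\xi)t\bigr).
\]
We postpone the proof of the following statement to Section~\ref{sec:claim}.
\begin{claim}[Truncated functional equation]\label{claim}
The parts can be labelled so that $[\psi]_X\doteq[x]_X$.
\end{claim}
Assume the claim, and put $\sigma_k\coloneqq\sum_{\xi\in X}(q\xi)^k\in E$.
We first show that
\begin{equation}\label{eq:vanishing}
\sigma_k=0\qquad(1\leq k\leq n^{2/3}).
\end{equation}

Let $v\nmid q$ be a finite place.
Suppose that $\mu\coloneqq\max_{\xi\in X}|\xi|_v$ exceeds $1$ and is attained by exactly $m$ roots in $X$.
The coefficients of $t^m$ in $[x]_X$ and $[\psi]_X$ have absolute values $\mu^m$ and $\mu^{(q+1)m}$, so the claim forces $m>K$.
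By \eqref{eq:Gauss}, $\mu\leq M^{1/K}$.
For $k\leq n^{2/3}$ we get $|\sigma_k|_v\leq M^{k/K}<\sqrt2$, and hence $|\sigma_k|_v\leq1$ because $[E:\bbQ]\leq2$.

Together with Lemma~\ref{lem:location}(1), this shows that $\sigma_k$ is an algebraic integer for $k\leq n^{2/3}$, and that its conjugates have absolute value at most $n(2/3)^k$.
Thus $\sigma_k=0$ for $3\log n\leq k\leq n^{2/3}$.
For $k<3\log n$, the claim and Newton's identities give $\sum_{\xi\in X}\xi^k=\sum_{\xi\in X}\psi(\xi)^k$.
Since $x^2\mid\psi(x)$, this expresses $\sigma_k$ as a linear combination of $\sigma_{2k},\dots,\sigma_{(q+1)k}$.
Downward induction proves \eqref{eq:vanishing}.

As $X$ is nonempty and $0\notin X$, there is a least $k\geq1$ with $\sigma_k\neq0$, and $n^{2/3}<k\leq n$.
With $\beta\coloneqq\sigma_k/k$, we have
\begin{equation}\label{eq:gap}
[qx]_X=1-\beta t^k+\cdots.
\end{equation}
Now $|\beta|_v\leq n(2/3)^k$ for $v\mid\infty$, and $|\beta|_v\leq1$ for $v\mid q$.
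At all other places, $|\beta|_v\leq M$ by \eqref{eq:Gauss}.

Suppose that $|\beta|_v>1$, where $v\mid p$ and $p>\sqrt M$.
Then $p$ is good, $X$ contains the $v$-large roots, and $\beta\in\bbQ_p$ by Lemma~\ref{lem:parts}.
Hence $p\leq|\beta|_v\leq p^{\min(1,k/m_p)}$, so $|\beta|_v=p$ and $m_p\leq k$.
The coefficient of $t^{m_p}$ in \eqref{eq:gap} has absolute value $p$ and is therefore nonzero, so $m_p=k$.
By \eqref{eq:mp}, $p$ divides $q(N-k)-u$.
The product of all such primes is thus at most $M$, and the product formula gives
\[
1\leq n(2/3)^kM^{\sqrt M+1}.
\]
This is impossible for large $n$, since $k>n^{2/3}$.
In view of Proposition~\ref{prop:group}, Theorem~\ref{thm:shifts} follows from Claim~\ref{claim}.

\section{Proof of the claim}\label{sec:claim}
In this section, $\kappa$ denotes a large integer constant that may change from one occurrence to the next.

\subsection{Heights}
Put $w_v\coloneqq[L_v:\bbQ_v]/[L:\bbQ]$.
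For $\beta\in L$ and $F\in1+tL[[t]]$, define
\[
h(\beta)\coloneqq\sum_vw_v\log^+|\beta|_v,\qquad\|F\|_v\coloneqq\max_{k\leq K}|F_k|_v,\qquad h(F)\coloneqq\sum_vw_v\log\|F\|_v.
\]
Note that $h(FB)\leq h(F)+h(B)+\log(K+1)$.
We use two consequences of the product formula.
\begin{enumerate}
\item[(H1)] If $|\beta|_v\leq1/p$ for all $p$ in a set $\cP$ and all $v\mid p$, and if $h(\beta)<\sum_{p\in\cP}\log p$, then $\beta=0$.
\item[(H2)] If $\beta\in E^\times$, then $e^{-2h(\beta)}\leq|\beta|_v\leq e^{2h(\beta)}$ for every $v$.
\end{enumerate}

For $v\mid p$, let $D_p$ be the product of the $K$ largest of the numbers $\max(1,|\xi|_v)$ with $\xi\in Z$.
It depends only on $p$.
Call a series $V(x,t)=1+\sum_{k\geq1}V_k(x)t^k$ \emph{admissible} if each $V_k$ lies in $q^{-\kappa k}\bbZ[x]$, has degree at most $\kappa$, and has coefficients of absolute value at most $\kappa^k$.
An example is $1-R(x)t$ for a fixed $R\in\bbZ[1/q][x]$.
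For $H\subseteq Z$, put $V_H\coloneqq\prod_{\xi\in H}V(\xi,t)$.
Each term of the coefficient of $t^k$ in $V_H$ involves at most $k$ roots, so
\begin{equation}\label{eq:finite}
\|V_H\|_v\leq|q|_v^{-\kappa K}D_p^\kappa\qquad(v\mid p).
\end{equation}
\begin{lemma}\label{lem:small}
We have $\sum_p\log D_p=o(n)$.
If $V$ is admissible and $H\subseteq Z$, then $h(V_H)=o(n)$.
\end{lemma}
\begin{proof}
Put $J\coloneqq\lceil\sqrt{Kn}\rceil=o(n)$.
The primes dividing $q$ contribute $O(K)$ by Lemma~\ref{lem:location}.
The other primes up to $qJ$ contribute at most $\pi(qJ)\log M=O(J)$ by \eqref{eq:Gauss}.
A prime $p>qJ$ with $D_p>1$ is good, and $D_p=p^{\min(1,K/m_p)}$.
Those with $m_p>J$ contribute at most $(K/J)\log|c_N|=o(n)$.
By \eqref{eq:mp}, those with $m_p\leq J$ divide $\binom{qN-u-1}{qJ}=e^{o(n)}$.
This proves the first assertion.

For $v\mid\infty$, the series $V_H$ is majorized by $(1-\kappa t)^{-n}$, so $\|V_H\|_v\leq\kappa^K\binom{n+K}{K}=e^{o(n)}$.
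The second assertion now follows from \eqref{eq:finite}.
\end{proof}

If $u<0$, then $\rho$ is a polynomial and this lemma applies to $[\rho]_H$.
For the rest of this subsection, let $u=1$.
Then $\rho(x)=\nu(x)/(1-q^2x)$ with $\nu\in\bbZ[1/q][x]$.
At a finite place, $|1-q^2\xi|_v<1$ implies $|1/\xi|_v\leq1$, and hence $|q^2-1/\xi|_v\leq|1-q^2\xi|_v$.
Therefore
\begin{equation}\label{eq:rho}
|\rho(\xi)|_v\leq|q|_v^{-\kappa}\max(1,|\xi|_v)^\kappa\max\bigl(1,|q^2-1/\xi|_v^{-1}\bigr)\qquad(v\nmid\infty).
\end{equation}
To measure the last factor, set
\[
\delta_H\coloneqq\sum_{v\nmid\infty}w_v\sum_{\xi\in H}\log^+|q^2-1/\xi|_v^{-1}.
\]
\begin{lemma}\label{lem:light}
Let $u=1$.
Then $\delta_Z=O(n)$, and some $H\in\{X,Y\}$ satisfies $h([\rho]_H)\leq0.97n+o(n)$.
\end{lemma}
\begin{proof}
Let $v\mid\infty$.
The coefficients of $f$ have the same sign, so for complex $z$,
\[
\left|\prod_{\xi\in Z}\left(1-\frac{z}{1-q^2\xi}\right)\right|=\left|\frac{f(q^{-2}(1-z))}{f(q^{-2})}\right|\leq(1+|z|)^n.
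\]
By Jensen's formula on $|z|=K/n$, any product of at most $K$ of the numbers $|1-q^2\xi|_v^{-1}$ is at most $(en/K)^K$.
Thus $\|[\rho]_H\|_v\leq\binom nK(\kappa n/K)^K=e^{o(n)}$.
With \eqref{eq:rho} and Lemma~\ref{lem:small}, this gives
\[
h([\rho]_H)\leq\delta_H+o(n).
\]

The numbers $q^2-1/\xi$ are the roots of an integer polynomial with leading coefficient $c_s$.
By Gauss's lemma and the product formula,
\[
\delta_H=\sum_{v\mid\infty}w_v\sum_{\xi\in H}\log|q^2-1/\xi|_v+O(1).
\]
In particular,
\[
\delta_X+\delta_Y=\delta_Z=\log|q^{2n}f(q^{-2})|+O(1)\leq2n\log q+o(n).
\]
This suffices for $q=2$, since $\log2<0.97$.
For $q\geq3$, choose a prime $p=N+o(N)$ of type $0$ and a place $v\mid p$.
The part $H$ without $v$-large roots has at most $n-m_p=n/q+o(n)$ elements.
By \eqref{eq:EK}, $\delta_H\leq n\log(2q^2)/q+o(n)$, and $\log(2q^2)/q\leq(\log18)/3<0.97$.
\end{proof}

We also need a series $W$ of small height that can replace $[\rho]_Z$ in congruences.
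Let $\omega(t)\in\bbZ[1/q][[t]]$ be the solution of $1-q^2\omega=t\nu(\omega)$, and from now on let
\[
V(x,t)\coloneqq1+\frac{t}{q^2}\cdot\frac{\nu(x)-\nu(\omega)}{x-\omega}.
\]
The series $\omega$ is algebraic, so $V$ is admissible by Eisenstein's theorem on algebraic power series.
Direct multiplication gives
\begin{equation}\label{eq:factor}
1-\rho(x)t=\frac{\omega-x}{q^{-2}-x}\,V(x,t),\qquad\text{and hence}\qquad[\rho]_Z=\frac{f(\omega)}{f(q^{-2})}\,V_Z.
\end{equation}
Put $g(x)\coloneqq T(x)/x^s$.
Since $T(q^{-2})=(-1)^{s-1}\binom{a-1}{s-1}\neq0$, we may define
\[
\Gamma\coloneqq\frac{g(\omega)}{g(q^{-2})},\qquad W\coloneqq\Gamma\,V_Z\in\bbQ[[t]].
\]
The algebraic series $\Gamma$ does not depend on $n$, so $h(\Gamma)=O(K)$ and $h(W)=o(n)$.

Let $\rho_0$ be the polynomial part of $\rho$.
It is constant if $s=1$, and has degree $q(s-1)-1\geq1$ otherwise.
This degree equals that of $x$ only for $(q,s)=(2,2)$, where the leading term of $\rho_0$ is $x/4$.
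It equals that of $\psi$ only for $(q,s)=(2,3)$, where the leading term is $x^3/4$.
So $\rho_0-x$ and $\rho_0-\psi$ are nonconstant.
Since $V_1=-\rho_0$, every subset $H\subseteq Z$ satisfies
\begin{equation}\label{eq:linear}
\bigl([x]_H[\psi]_{Z\setminus H}-W\bigr)_1=\sum_{\xi\in H}\bigl(\rho_0(\xi)-\xi\bigr)+\sum_{\xi\notin H}\bigl(\rho_0(\xi)-\psi(\xi)\bigr)-\Gamma_1\neq0.
\end{equation}
Indeed, by Lemma~\ref{lem:location}(2), the term of $\xi_0$ tends to infinity in absolute value at $v_0$, while the other terms stay bounded.

\subsection{Local functional equations}
We return to general $u\leq1$.
Let $\cP_0$ and $\cP_1$ consist of the primes $p\equiv-u\pmod q$ in $(N,(q-0.01)N)$ and in $(0.5N,0.6N)$, respectively.
Each $p\in\cP_i$ is good of type $i$, with $m_p\gg n$.
By the prime number theorem for progressions,
\begin{equation}\label{eq:mass}
\sum_{p\in\cP_0}\log p\geq0.99n-o(n),\qquad\sum_{p\in\cP_1}\log p\gg n.
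\end{equation}
\begin{lemma}\label{lem:local}
Let $p\in\cP_i$, $v\mid p$ and $\{H,H'\}=\{X,Y\}$.
The coefficients up to $t^K$ of $[x]_H$, $[\psi]_H$, $[\rho]_H$ and, if $u=1$, of $W$ lie in $\bbZ_p\subset E_v$.
Modulo $(p,t^{K+1})$, we have
\begin{alignat*}{2}
[\rho]_H&\equiv[\psi_i]_H&\qquad&\text{if the $v$-large roots lie in $H'$},\\
[\rho]_H[\psi_i]_{H'}&\equiv W&&\text{if they lie in $H$ and $u=1$}.
\end{alignat*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inertia}, $|q^2-1/\xi|_v=1$ for every root $\xi$.
By \eqref{eq:truncation}, $g(q^{-2})\equiv-f(q^{-2})$ is a $p$-adic unit when $u=1$.
So \eqref{eq:finite} and \eqref{eq:rho} bound the coefficients in question, and those of $V_Z$, by $D_p^\kappa=p^{\kappa K/m_p}<p$.
They lie in $\bbQ_p$ by Lemma~\ref{lem:parts}, and hence in $\bbZ_p$.

The first congruence follows from Lemmas~\ref{lem:Frobenius} and~\ref{lem:parts}.
For the second, apply the first to $H'$ to get $[\rho]_H[\psi_i]_{H'}\equiv[\rho]_Z$.
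In \eqref{eq:truncation} we have $j>K$, and $t$ divides $1-q^2\omega$, so $f(\omega)\equiv-g(\omega)$.
Now \eqref{eq:factor} gives $[\rho]_Z\equiv W$.
\end{proof}

\subsection{Lifting the local equations for $u<0$}
Label the parts so that $\xi_0\in Y$.
It suffices to show that $[\rho]_X\doteq[\psi_i]_X$ for both $i=0$ and $i=1$.
This is trivial if $\rho=\psi_i$.
Otherwise the polynomial $\rho-\psi_i$ is nonconstant, since it vanishes at $0$.
By Lemma~\ref{lem:location}(2), the number
\[
\beta\coloneqq\bigl([\psi_i]_Y-[\rho]_Y\bigr)_1=\sum_{\xi\in Y}\bigl(\rho(\xi)-\psi_i(\xi)\bigr)
\]
is nonzero.
For $k\leq K$, the product $\beta\cdot([\rho]_X-[\psi_i]_X)_k$ has height $o(n)$ by Lemma~\ref{lem:small}.
At each place above $p\in\cP_i$, both factors are integral and one is divisible by $p$, by Lemma~\ref{lem:local}.
By (H1) and \eqref{eq:mass}, the product is $0$.
This proves the claim for $u<0$.

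\subsection{Lifting the local equations for $u=1$}
Let $H$ be the part given by Lemma~\ref{lem:light}, and let $H'$ be the other part.
Set
\[
F\coloneqq[\rho]_H[x]_{H'},\qquad B\coloneqq[x]_Z.
\]
Then $h(F)\leq0.97n+o(n)$, while $h(B)$ and $h(W)$ are $o(n)$.
By Lemma~\ref{lem:local}, at each place $v$ above $\cP_0$ we have $F\equiv B$ or $F\equiv W$, according as the $v$-large roots lie in $H'$ or in $H$.
\begin{lemma}\label{lem:dichotomy}
Either $F\doteq B$ or $F\doteq W$.
\end{lemma}
\begin{proof}
If $s=1$, Lemma~\ref{lem:trace} shows that the same congruence holds at all places above $\cP_0$.
The assertion then follows from (H1) and \eqref{eq:mass}.

Let $s\geq2$.
For $k\leq K$, the number
\[
(F_k-B_k)(W_1-B_1)-(F_1-B_1)(W_k-B_k)
\]
is divisible by $p$ at every place above $p\in\cP_0$, whichever congruence holds there.
It has degree one in the coefficients of $F$, so its height is at most $0.97n+o(n)$.
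By (H1) and \eqref{eq:mass}, it vanishes.
Since $W_1\neq B_1$ by \eqref{eq:linear}, we obtain
\[
\Delta\coloneqq F-(1-\lambda)B-\lambda W\doteq0,\qquad\text{where}\quad\lambda\coloneqq\frac{F_1-B_1}{W_1-B_1}\in E,\quad h(\lambda)=O(n).
\]

We prove that $\lambda\in\{0,1\}$ by evaluating $\Delta$ at the place $v_0$.
Write $|\cdot|$ for $|\cdot|_{v_0}$, and recall that $v_0\nmid q$.
By \eqref{eq:Gauss} and \eqref{eq:rho}, every coefficient of $F$, $B$ and $W$ has absolute value at most $\kappa M^\kappa e^{\delta_Z}=e^{O(n)}$.
By (H2), also $|\lambda|\leq e^{O(n)}$.
Put
\[
t_0\coloneqq\begin{cases}1/\xi_0&\text{if }\xi_0\in H',\\1/\rho(\xi_0)&\text{if }\xi_0\in H.\end{cases}
\]
Then $F(t_0)=0$.
Since $\deg\rho_0\geq1$, we have $|t_0|\leq\kappa/Q$.
As $t^{K+1}$ divides $\Delta$, it follows that
\begin{equation}\label{eq:tiny}
|(1-\lambda)B(t_0)+\lambda W(t_0)|\leq e^{O(n)}(\kappa/Q)^K.
\end{equation}

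For large $n$, Lemma~\ref{lem:location}(2) shows that $1-\xi t_0$ and $V(\xi,t_0)$ have absolute value $1$ for all $\xi\neq\xi_0$.
The same is true of $\Gamma(t_0)$ and of $(\omega(t_0)-\xi_0)/(q^{-2}-\xi_0)$.
By \eqref{eq:factor},
\[
|B(t_0)|=|1-\xi_0t_0|,\qquad|W(t_0)|=|1-\rho(\xi_0)t_0|.
\]
One of these two numbers is $0$.
The other is $\gg1$, because $\deg(\rho_0-x)=\deg\rho_0\geq1$.
So \eqref{eq:tiny} gives
\[
\min(|\lambda|,|1-\lambda|)\leq e^{O(n)}Q^{-K}.
\]
If $\lambda\notin\{0,1\}$, then (H2) bounds the left-hand side below by $e^{-O(n)}$.
This gives $K\log Q=O(n)$, contrary to \eqref{eq:K}.
\end{proof}

It remains to bring in the primes of type $1$.
If $F\doteq B$, then $[\rho]_H\doteq[x]_H$, and we label the parts by $(X,Y)\coloneqq(H,H')$.
Otherwise $[\rho]_H[x]_{H'}\doteq W$, and we label them by $(X,Y)\coloneqq(H',H)$.
In either case, substitute this relation into Lemma~\ref{lem:local} with $i=1$.
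All the series involved are invertible modulo $(p,t^{K+1})$, so at every place above $p\in\cP_1$ we get
\[
[x]_X\equiv[\psi]_X\qquad\text{or}\qquad[x]_X[\psi]_Y\equiv W.
\]
Hence, for $k\leq K$, the product
\[
\bigl([x]_X[\psi]_Y-W\bigr)_1\cdot\bigl([x]_X-[\psi]_X\bigr)_k
\]
is divisible by $p$ at all these places.
Its height is $o(n)$, so it vanishes by (H1) and \eqref{eq:mass}.
The first factor is nonzero by \eqref{eq:linear}.
Therefore $[\psi]_X\doteq[x]_X$, which establishes Claim~\ref{claim} and with it Theorem~\ref{thm:shifts}.

\end{document}
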